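\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\gr}{\operatorname{gr}^\mu}
\newcommand{\dd}{{\vee\vee}}
\newcommand{\Mst}{M^{\mu\text{-}\mathrm{stable}}}
\newcommand{\Mpoly}{M^{\mu\text{-}\mathrm{poly}}}

\begin{document}
\title[Framed sheaves and theta functions]{Uhlenbeck-Donaldson compactification for\\ framed sheaves via theta functions}
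\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short construction of the Uhlenbeck-Donaldson compactification for framed bundles on a projective surface, first obtained by Bruzzo, Markushevich and Tikhomirov. One family of determinants yields the morphism from the Gieseker moduli space, separates its fibres, and shows that it is an isomorphism along the slope stable framed bundles. The proof needs no restriction theorem for framed sheaves, no invariant theory on curves and no semistable reduction.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth polarized projective surface. The moduli space of $\mu$-stable bundles on $X$ has two classical compactifications. That of Gieseker and Maruyama adds torsion-free sheaves, and that of Uhlenbeck and Donaldson adds pairs formed by a polystable bundle and a zero-cycle. Jun Li \cite{Li} realized the second as a projective scheme which receives a morphism from the first; see also \cite{LP} and \cite[Ch.~8]{HLbook}.

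Bruzzo, Markushevich and Tikhomirov \cite{BMT} extended this to framed sheaves $(E,\alpha\colon E\to\F)$, where $\F$ is a fixed sheaf on a curve $D\subset X$. They construct a projective scheme $M^{\mu ss}$ and a morphism $\gamma\colon M\to M^{\mu ss}$ from the moduli space of semistable framed sheaves, describe the fibres of $\gamma$, and deduce a stratification \cite[Thms.~4.6, 4.7, Cor.~4.10]{BMT}. Theirs is the only proof we know for an arbitrary surface. It uses openness and boundedness of framed $\mu$-semistability, Sala's two restriction theorems \cite{Sala}, the invariant theory of framed bundles on curves with a comparison of linearizations, a framed version of Langton's theorem, and the irreducibility of punctual Quot schemes.

In this paper we give a proof which uses none of these. Framed $\mu$-semistability says only that the Harder--Narasimhan slopes of $\ker\alpha$ are at most a certain number $\tau$, and those of $E$ are at least $\tau$. The \emph{unframed} theorems of Mehta--Ramanathan and Faltings therefore provide a bundle $G$ on a curve in $X$ with $H^0(\ker\alpha\otimes G)=H^1(E\otimes G)=0$. Our theta functions are the Pl\"ucker coordinates of the subspace
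$$H^0(E\otimes G)\subset H^0(\F\otimes G).$$
They yield $\gamma$, and the projectivity of $M$ gives that of $M^{\mu ss}$ at once (Theorem \ref{gamma}). The subspace determines the framed Jordan--H\"older factor of $E$ in codimension one. The zeros of the theta functions, as $G$ varies, determine the other factors and the zero-cycle. This describes all the fibres of $\gamma$ when $\F$ is pure (Theorem \ref{fibres}), without the hypotheses $E|_D\simeq\F$ and $\delta_1<r\deg D$ of \cite{BMT}. The same argument shows that $\gamma$ embeds the $\mu$-stable framed bundles (Theorem \ref{embed}), which is stated in \cite{BMT} without proof. Apart from textbook material, we quote only the two unframed theorems and the existence of $M$.

Theta functions as a substitute for invariant theory are due to Faltings \cite{Fal}; see also \cite{Ses}. For unframed sheaves on surfaces they appear, together with divisors of jumping curves, in \cite{LP,Hein}, and Tajakka \cite{Taj} applies them to the Uhlenbeck space. Hein and Truong \cite{HT} define theta functions of holomorphic triples on a curve. The reading of the stability of pairs in terms of $\tau$ is well known, see for instance \cite{Rota}. Lemma \ref{separ} is a form of a result of Esteves \cite{Est}, for which we include a short proof.

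Some details of the statements in \cite{BMT} cannot hold as printed: the formula for the line bundle and, when there are strictly $\mu$-semistable sheaves, the birationality clause and the list of strata. We prove the corrected statements. Section \ref{remarks} gives the counterexamples and compares the two constructions.

\section{A space of test sheaves}\label{test}
We work over an algebraically closed field $\Bbbk$ of characteristic zero. Sheaves are coherent and parameter schemes are of finite type. Fix a smooth projective surface $X$, an ample divisor $H$, a sheaf $\F$ of dimension one, a numerical class $c=(r,\xi,c_2)$ with $r>0$, and a polynomial $\delta(m)=\delta_1m+\delta_0\in\mathbb Q[m]$ with $\delta_1>0$. Put $\deg A=c_1(A)\cdot H$ and $\tau=(\xi\cdot H-\delta_1)/r$.

Let $h=1-[\cO_X(-1)]\in K(X)$, so that $h^3=0$. Choose an integer $n_0>0$ for which
$$v=n_0\Bigl(h-\frac{\tau+\chi(h)}{H^2}\,h^2\Bigr)$$
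has integer coefficients. By Riemann--Roch,
$$d(A):=\chi([A]\cdot v)=n_0(\deg A-\tau\rk A),\qquad w:=d(c)=n_0\delta_1>0.$$
For a sheaf $A$, let $A^+\subset A$ be the preimage of the part of the Harder--Narasimhan filtration of $A/\mathrm{torsion}$ with slopes $>\tau$. A quotient of $A^+$ has $d\ge0$, with equality only if it has finite length, and a subsheaf of $A/A^+$ has $d\le0$. Hence
$$d^+(A):=\max_{B\subset A}d(B)=d(A^+).$$

We shall use two classical results.

\begin{thm}[{\cite{MR}, \cite[Thms.~7.2.8, 7.3.5]{HLbook}}]\label{MR}
For $k\gg0$, a $\mu$-stable torsion-free sheaf on $X$ restricts to a stable bundle on a general curve in $|kH|$.
\end{thm}

\begin{thm}[{\cite[Thm.~I.2]{Fal}, \cite[Lemma 3.1]{Ses}}]\label{Fal}
If $B$ is a semistable bundle on a smooth projective curve, then $H^*(B\otimes G)=0$ for some bundle $G\ne0$.
\end{thm}

\begin{defin}
A test curve is a smooth curve $C\in|kH|$, with $kH$ very ample, which contains no associated point of $\F$. A test sheaf of weight $n>0$ is a bundle $G$ on a test curve $C$ such that $\det G$ is a power of $\cO_C(1)$ and $[G]=nv$ in $K(X)$.
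\end{defin}

If $C$ contains no associated point of $A$, the higher Tor sheaves of $A$ and $G$ vanish, and $\chi(A\otimes G)=n\,d(A)$. In particular, for general $C$, tensoring with $G$ preserves any given finite set of exact sequences. We use this without further comment.

A bundle on $C$ of rank $\rho$ and determinant $\cO_C(e)$ has class $k\rho h+\bigl(ke-\rho\binom k2\bigr)h^2$. So it is a test sheaf exactly when $n_0$ divides $k\rho$ and its slope equals a certain rational number depending on $k$. We call any nonzero bundle on $C$ of that slope \emph{balanced}.

\begin{lemma}\label{det}
Given finitely many bundles $B$ on a test curve, a balanced bundle $G$ can be replaced by a test sheaf, of any sufficiently divisible rank, without changing which of the groups $H^i(B\otimes G)$ vanish.
\end{lemma}
\begin{proof}
The groups that vanish still do so after a twist by any $L$ in a neighbourhood $U$ of $0$ in $\Pic^0(C)$. Take $G^{\oplus q}\oplus(G\otimes L_1)\oplus(G\otimes L_2)$ with $q\ge1$ and $L_1,L_2\in U$. Since $U+U=\Pic^0(C)$ is a divisible group, the determinant can be any line bundle of the right degree.
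\end{proof}

Test sheaves have simple parameter spaces. Let $k,\rho,e$ be the invariants of a test sheaf, let $a\gg0$ and put $b=e+(\rho+1)a$. Let $T$ be the set of pairs
$$t=\bigl(f\colon\cO_X(-k)\to\cO_X,\ \ g\colon\cO_X(-b)\to\cO_X(-a)^{\rho+1}\bigr)$$
such that $f$ defines a test curve $C$ on which $g$ has no zero. It is open in a vector space. The test sheaves $G_t=\operatorname{coker}(g|_C)$ form a flat family $\bG$ on $T\times X$, which is resolved by the tensor product of the two complexes $f$ and $g$.

\emph{Finitely many test sheaves $G$ of the same weight on the same curve all occur in one such $T$.} Indeed, for $a\gg0$ the bundle $G(a)$ is generated by $\rho+1$ sections, the kernel of $\cO_C(-a)^{\rho+1}\to G$ is $\cO_C(-b)$, and sections of $\cO_C(b-a)$ lift to $X$.

\begin{prop}\label{key}
Let finitely many sheaves $A$ on $X$ be given. For $k\gg0$, a general $C\in|kH|$ carries a test sheaf $G$, of some weight $n$, such that $h^0(A\otimes G)=n\,d^+(A)$ for all of them.
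\end{prop}
\begin{proof}
Filter $A^+/\mathrm{torsion}$ and $A/A^+$ with $\mu$-stable torsion-free factors $B$, having $d(B)>0$ and $d(B)\le0$ respectively. It suffices to achieve $H^1(B\otimes G)=0$ in the first case and $H^0(B\otimes G)=0$ in the second. For then, as the torsion of $A$ meets $C$ in a finite set,
$$h^0(A\otimes G)=h^0(A^+\otimes G)=\chi(A^+\otimes G)=n\,d(A^+).$$

For each $B$, Theorems \ref{MR} and \ref{Fal} give a bundle $G_B\neq0$ on $C$ with $H^*(B\otimes G_B)=0$. If $d(B)\le0$, the balanced slope is at most that of $G_B$, so some $G_B^{\oplus q}$ contains a balanced bundle of the same rank. If $d(B)>0$, some $G_B^{\oplus q}$ is contained in one. This bundle has the vanishing required for $B$. By Lemma \ref{det} we may take all these bundles to be test sheaves of the same weight, and so put them in one $T$. Each required vanishing then holds on a nonempty open subset of the irreducible variety of points of $T$ with the given $f$, and these subsets meet.
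\end{proof}

\begin{lemma}\label{separ}
Let $B,B_1,\dots,B_s$, $s\ge1$, be pairwise nonisomorphic stable bundles on a test curve $C$, whose tensor products with some test sheaf $G_0$ on $C$ have no cohomology. Then there is a test sheaf $G$ on $C$ with $H^1(B\otimes G)\ne0$ and $H^*(B_j\otimes G)=0$ for all $j$.
\end{lemma}
\begin{proof}
We work on $C$, where $\Ext^1$ is right exact in both variables. Put $F_0=G_0^\vee$ and $F_1=B\otimes\omega_C^{-1}$. The bundles $B$ and $B_j$ have the same slope, so Serre duality gives $\Ext^1(F_1,B)\ne0$ and $\Ext^1(F_1,B_j)=0$. Hence $U_j=\Hom(F_1,B_j)$ has dimension $\kappa\rk B_j$, where $\kappa=-\chi(\cO_C)\rk B$.

Consider the bundles $F$ obtained from $F_1$ by successive extensions $0\to F\to F'\to F_0\to0$. These extensions do not change $\Ext^*(-,B_j)$, so each $F$ has an evaluation map to $\Omega=\bigoplus B_j\otimes U_j^*$. Choose $F$ for which the image $I$ is maximal. We claim that $I=\Omega$; compare \cite[Lemma 4]{Est}, and, for the method, the Wong sequences in \cite{IQS}.

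A map $\phi\colon F_0\to\Omega/I$ defines a class in $\Ext^1(F_0,I)$, which lifts to $\Ext^1(F_0,F)$. The image in $\Omega$ of the corresponding extension $F'$ is the preimage of $\phi(F_0)$, so $\phi=0$. Thus $\chi(F_0,I)=-\chi(F_0,\Omega/I)\ge0$, that is, $\deg I\ge\mu(\Omega)\rk I$. As $\Omega$ is polystable, $I=\bigoplus B_j\otimes U_j'$ with $U_j'\subset U_j^*$. An element of $U_j$ which annihilates $U'_j$ is zero as a map $F\to B_j$. So $U_j'=U_j^*$, as claimed.

Let $Q$ be a torsion sheaf of length $\kappa$, so that $\dim\Ext^1(Q,B_j)=\dim U_j$. The map
$$\Ext^1(Q,F)\to\Ext^1(Q,\Omega)=\textstyle\bigoplus_j\Hom\bigl(U_j,\Ext^1(Q,B_j)\bigr),$$
which sends an extension to its connecting homomorphisms, is onto. Choose an extension $\widetilde F$ for which these are all bijective. Then $\Ext^*(\widetilde F,B_j)=0$, which forces $\widetilde F$ to be locally free and its dual to be balanced. Also $\Ext^1(\widetilde F,B)\ne0$, since $F_1\subset\widetilde F$. Apply Lemma \ref{det} to $\widetilde F^\vee$.
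\end{proof}

\section{Theta functions of $\mu$-semistable framed sheaves}\label{theta}
A \emph{framed sheaf} is a sheaf $E$ with a nonzero map $\alpha\colon E\to\F$; we often omit $\alpha$ from the notation. A \emph{family} over $S$ is an $S$-flat sheaf $\bE$ on $S\times X$ with a map $\bE\to\cO_S\boxtimes\F$ which is nonzero on every fibre. Isomorphisms commute with the framings. (The scalars and the line bundles on $S$ allowed in \cite{BMT} can be absorbed into $\bE$.)

A framed sheaf with $d(E)=w$ is \emph{$\mu$-semistable} if $\ker\alpha$ is torsion free and
\begin{equation}\label{ss}
d(B)\le0\ \text{ for all }B\subset\ker\alpha,\qquad d(B)\le w\ \text{ for all }B\subset E.
\end{equation}
It is \emph{$\mu$-stable} if equality holds only when $B=0$, respectively when $E/B$ has finite length. For sheaves of class $c$, these are the inequalities of \cite[\S3]{BMT} multiplied by $n_0/r$. Gieseker \emph{(semi)stability} is defined by comparing the polynomials $\chi(B(m))-\varepsilon\delta(m)$ and $\frac{\rk B}{r}(\chi(E(m))-\delta(m))$, where $\varepsilon=0$ if $B\subset\ker\alpha$ and $\varepsilon=1$ otherwise. A $\mu$-stable framed sheaf is stable, and a semistable one is $\mu$-semistable.

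\begin{thm}[{\cite[Thm.~0.1 and \S\S2--3]{HL}}]\label{HL}
There is a family of semistable framed sheaves of class $c$ in which all of them occur. Their moduli functor is corepresented by a projective scheme $M$, whose closed points are the S-equivalence classes. The stable ones form an open subscheme, which is a fine moduli space.
\end{thm}

\begin{lemma}\label{rigid}
Let $(P,\beta)$ and $(P',\beta')$ be $\mu$-stable, and let $B$ be a sheaf with $d(B)=w$. A map $\pi\colon B\to P$ whose kernel embeds in $\ker\beta'$ is an isomorphism outside a finite set.
\end{lemma}
\begin{proof}
We have $d(\ker\pi)\le0$ and $d(\pi(B))\le w$. The sum is $w$, so both are equalities.
\end{proof}

Call a test sheaf $G$ \emph{adapted} to $(E,\alpha)$ if $H^1(E\otimes G)=0$ and $H^0(E\otimes G)\to H^0(\F\otimes G)$ is injective. Condition \eqref{ss} says that $d^+(\ker\alpha)=0$ and $d^+(E)=d(E)$. So, by adding $\ker\alpha$ and $E$ to the list, \emph{we can make the test sheaf of Proposition \ref{key} adapted to any finite set of $\mu$-semistable framed sheaves.}

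\subsection{Choosing the line bundle $\LL$}
From now on, families consist of $\mu$-semistable framed sheaves of class $c$, and $p$ denotes the projection along $X$. For a bundle $V$ on $X$ put $\lambda_\bE(V)=\det Rp_*(\bE\otimes V)$. This line bundle commutes with base change and is multiplicative in exact sequences \cite{KM}. Writing $v$ as a combination of the classes $[\cO_X(-i)]$, we obtain a line bundle
$$\LL_\bE=\lambda_\bE(-v)$$
on the base of each family. A \emph{natural section} of $\LL^n$ assigns to each family a section of $\LL_\bE^n$, compatibly with isomorphisms and base change; in other words, it is a section on the moduli stack. Natural sections form a graded ring $W=\bigoplus_{n\ge0}W_n$.

Let $T$ parametrize test sheaves of weight $n$. The sheaf $p_*(\F\otimes\bG)$ is locally free, so the pairs $(t,\psi)$, with $\psi\colon H^0(\F\otimes G_t)\to\Bbbk^{nw}$ linear, form a vector bundle $\widetilde T$ over $T$.

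Let $\bE$ be a family over $S$. Since each $\ker\alpha_s$ is torsion free, no test curve contains an associated point of $\bE_s$. Hence $\bE\otimes\bG$ is flat over $S\times\widetilde T$, with fibres of dimension one and Euler characteristic $nw$. Locally $Rp_*(\bE\otimes\bG)$ is thus a complex of free modules $V^0\to V^1$, and $\psi\circ\alpha$ is a map $V^0\to\cO^{nw}$, unique up to homotopy. Together they give a square matrix
\begin{equation}\label{matrix}
V^0\longrightarrow V^1\oplus\cO^{nw}.
\end{equation}
Its determinant is unchanged by homotopies and by adding acyclic complexes, so it is a well-defined section of $\det Rp_*(\bE\otimes\bG)^{-1}$.

The terms of the resolution of $\bG$ do not depend on $t$, and their alternating sum in $K(X)$ is $nv$. Fix exact sequences of bundles on $X$ which witness this equality. They identify $\det Rp_*(\bE\otimes\bG)^{-1}$ with the pullback of $\LL_\bE^n$, naturally in $\bE$. We thus get \emph{theta functions} $\theta_{t,\psi}\in W_n$, which depend algebraically on $(t,\psi)$.

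\begin{prop}\label{gener}
If $G_t$ is adapted to all the members of a family $\bE$, then the $\theta_{t,\psi}$, for varying $\psi$, are the Pl\"ucker coordinates of the subbundle $p_*(\bE\otimes G_t)\subset H^0(\F\otimes G_t)\otimes\cO_S$. In particular, at each $\mu$-semistable framed sheaf of class $c$ some theta function is nonzero.
\end{prop}
\begin{proof}
We may take $V^1=0$ and $V^0=p_*(\bE\otimes G_t)$ in \eqref{matrix}. The last assertion follows because adapted test sheaves exist.
\end{proof}

\section{The Uhlenbeck-Donaldson compactification}

\subsection{Construction of $M^{\mu ss}$}
By Proposition \ref{gener}, every family defines a morphism $\Phi_\bE\colon S\to\Proj W$, compatibly with base change. We write $\Phi(E)$ for the point defined by a single framed sheaf.

\begin{defin}
Let $J\subset W$ be the ideal of natural sections which vanish on all families of semistable framed sheaves. We set
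$$M^{\mu ss}=M^{\mu ss}(c,\delta)=\Proj W/J.$$
\end{defin}

\begin{thm}\label{gamma}
The scheme $M^{\mu ss}$ is projective. There are an ample line bundle $\cO(1)$ on it and an integer $N>0$ with the following property: if a family $\bE$ is semistable over a schematically dense open subset of $S$, then $\Phi_\bE$ maps $S$ to $M^{\mu ss}$ and $\Phi_\bE^*\cO(1)\simeq\LL_\bE^N$. These morphisms induce a projective, surjective and schematically dominant morphism $\gamma\colon M\to M^{\mu ss}$.
\end{thm}
\begin{proof}
By Theorem \ref{HL} and Proposition \ref{gener}, there are $N>0$ and $s_0,\dots,s_\nu\in W_N$ with no common zero on semistable framed sheaves. As $M$ corepresents the moduli functor, they define a morphism $\varphi\colon M\to\PP^\nu$. For the same reason each $s\in W_{jN}$ defines a lift of $\varphi$ to the total space of $\cO(j)$, that is, it descends to a unique section of $\varphi^*\cO(j)$. Hence
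$$\overline W:=\bigoplus_{j\ge0}(W/J)_{jN}\ \subset\ \bigoplus_{j\ge0}H^0(M,\varphi^*\cO(j))=\bigoplus_{j\ge0}H^0\bigl(\PP^\nu,(\varphi_*\cO_M)(j)\bigr).$$
Since $\varphi_*\cO_M$ is coherent, the right-hand side is a finite module over the homogeneous coordinate ring of $\PP^\nu$, and so is its submodule $\overline W$. Thus $M^{\mu ss}=\Proj\overline W$ is finite over $\PP^\nu$, and we pull back $\cO(1)$ from there. The displayed inclusion defines $\gamma$ and shows that it is schematically dominant. As $M$ is projective, $\gamma$ is projective and surjective.

For $\bE$ as in the statement, the elements of $J$ vanish on $S$. So $\Phi_\bE$ factors through $M^{\mu ss}$, and the resulting map $S\to\PP^\nu$ is given by the sections $s_i$ of $\LL_\bE^N$.
\end{proof}

\subsection{Description of $\boldsymbol\gamma$}
In this subsection \emph{$\F$ is assumed to be pure}. When $\F$ is an $\cO_D$-module, call $(E,\alpha)$ \emph{$D$-framed} if $E$ is locally free along $D$ and $\alpha$ induces $E|_D\simeq\F$. These are the sheaves for which $\gamma$ is described in \cite{BMT}, and if one of them exists, then $\F$ is pure.

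Let $(E,\alpha)$ be $\mu$-semistable. Consider a filtration $0=E_0\subset\dots\subset E_q=E$, and let $j$ be the first index with $\alpha(E_j)\ne0$. It is a \emph{$\mu$-Jordan--H\"older filtration} if $P=E_j/E_{j-1}$, with the induced framing $\beta$, is $\mu$-stable, and the other factors are $\mu$-stable torsion-free sheaves of slope $\tau$. We write $A$ for the sum of these other factors, and put $\gr E=(P\oplus A,\beta\oplus0)$. Framed sheaves of this form are called \emph{$\mu$-polystable}.

Such filtrations exist. Let $E^-$ be maximal among the subsheaves of $E^+\cap\ker\alpha$ with $d=0$. Then $E^+/E^-$ is $\mu$-stable, by maximality and by the property of the quotients of $E^+$. The sheaves $E^-$ and $E/E^+$ are zero or $\mu$-semistable of slope $\tau$, and we filter them in the usual way.

The factor $P$ may have torsion, so we need a substitute for its double dual. Let $\widehat P$ be the sheaf of those sections of $P$, defined outside a finite set, whose image in $\F$ extends across that set. It is quasi-coherent and fits in an exact sequence $0\to(\ker\beta)^\dd\to\widehat P\to\F$. So it is a coherent framed sheaf containing $P$ with finite colength, and it depends only on the restriction of $(P,\beta)$ to the complement of a finite set. We put
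$$\widehat E=\widehat P\oplus A^\dd,\qquad l_E=\sum_{y\in X}\operatorname{length}_y\bigl(\widehat E/\gr E\bigr)\,y.$$

If $E$ is $D$-framed and $\gr E$ is torsion free, then $\widehat E=(\gr E)^\dd$, as in \cite{BMT}. Indeed, $E_{j-1}(D)/E_{j-1}$ is a torsion subsheaf of $E/E_{j-1}$, so $E_{j-1}=0$. Then $P$ is saturated in $E$, hence locally free along $D$, and $\beta$ extends to $P^\dd$.

\begin{thm}\label{fibres}
Let $E$ and $E'$ be $\mu$-semistable framed sheaves of class $c$. Then $\Phi(E)=\Phi(E')$ if and only if
$$\widehat E\simeq\widehat{E'}\ \text{ as framed sheaves}\qquad\text{and}\qquad l_E=l_{E'}.$$
In particular, $\widehat E$ and $l_E$ do not depend on the filtration, and two semistable framed sheaves have the same image under $\gamma$ exactly when these invariants agree.
\end{thm}
\begin{proof}
The usual Rees module $\sum_iz^{i-j}E_i[z]\subset E[z,z^{-1}]$ is mapped by $\alpha$ into $\F[z]$. It is a family over $\mathbb A^1$, constant for $z\ne0$, with fibre $\gr E$ at $0$. As $\Proj W$ is separated, $\Phi(E)=\Phi(\gr E)$. So we may assume that $E=P\oplus A$ and $E'=P'\oplus A'$.

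We first prove the ``if'' part. Regard $E$ and $E'$ as subsheaves of $\widehat E$, and use induction on the colength of $I=E\cap E'$ in $E'$. The sheaves $E/I$ and $E'/I$ have the same cycle. If they are nonzero, choose a point $y$ and sheaves $I\subset B\subset E$ and $I\subset B'\subset E'$ with $E/B\simeq B'/I\simeq\Bbbk(y)$. Put $E''=B+B'$. Then $(E+E'')/B\simeq\Bbbk(y)^2$, and the lines in this plane give a family over $\PP^1$ which contains $E$ and $E''$. It is an extension of $\cO(-1)\boxtimes\Bbbk(y)$ by $\cO\boxtimes B$, and $d(\Bbbk(y))=0$, so $\LL$ is trivial on it. Natural sections are therefore constant along it, and $\Phi(E)=\Phi(E'')$. Since $\widehat E/E''$ has the same cycle as $\widehat E/E$ and $E''\cap E'\supset B'$, the induction applies.

Conversely, let $\Phi(E)=\Phi(E')$. Then for each $n$ the evaluations at $E$ and at $E'$ are proportional linear forms on $W_n$.

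\emph{The framed factor.} Let $K=P\times_\F P'$. Proposition \ref{key} gives a test sheaf $G$, adapted to $E$ and $E'$, with $h^0(K\otimes G)=n\,d^+(K)$. By Proposition \ref{gener}, $H^0(P\otimes G)$ and $H^0(P'\otimes G)$ are the same subspace of $H^0(\F\otimes G)$, of dimension $nw$. Their fibre product is $H^0(K\otimes G)$, so $d^+(K)=w$. By Lemma \ref{rigid}, the projections of $K^+$ to $P$ and to $P'$ are isomorphisms outside a finite set. Hence $\widehat P\simeq\widehat{P'}$ as framed sheaves.

\emph{A product formula.} Let $T$ be any parameter space containing a test sheaf which is adapted to $E$ and $E'$ and whose curve misses $l_E+l_{E'}$. Let $\Theta(E)$ be the divisor of the function $\theta_{t,\psi}(E)$ on $\widetilde T$. Define $\Theta(\widehat E)$, $\Theta(\widehat P)$ and $\Theta(A^\dd)$ in the same way from the matrix \eqref{matrix}, leaving out $\cO^{nw}$ for an unframed sheaf. By the choice of $T$, none of these determinants vanishes identically. For $y\in X$ let $\Delta_y=\{f(y)=0\}\subset\widetilde T$. The $\Delta_y$ are distinct prime divisors: by Bertini's theorem, $y$ lies on a test curve missing any other given point, and a general $g$ has no zero on that curve. We claim that
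\begin{equation}\label{product}
\Theta(E)=\Theta(\widehat P)+\Theta(A^\dd)+\rho\sum_y l_E(y)\,\Delta_y .
\end{equation}
The first two terms add up to $\Theta(\widehat E)$. The order of a determinant along a prime divisor is the length of the cokernel $\mathcal C$ of the matrix at the generic point of that divisor. Our matrices are injective, so the long exact sequence of the inclusion $E\subset\widehat E$ reads
$$0\to p_*\bigl((\widehat E/E)\otimes\bG\bigr)\to\mathcal C(E)\to\mathcal C(\widehat E)\to0 .$$
For each composition factor $\Bbbk(y)$ of $\widehat E/E$, the sheaf $\Bbbk(y)\otimes\bG$ is a bundle of rank $\rho$ on $\Delta_y$, and there is no higher Tor because $f(y)$ is not a zero divisor on $\widetilde T$. This proves \eqref{product}.

\emph{The unframed factors and the cycle.} We have $\Theta(E)=\Theta(E')$. Remove the common stable summands from $A^\dd$ and $(A')^\dd$. What remains are bundles $V$ and $V'$ of equal rank with no common summand, and for every $T$ as above
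\begin{equation}\label{cancel}
\Theta(V)+\rho\sum l_E(y)\,\Delta_y=\Theta(V')+\rho\sum l_{E'}(y)\,\Delta_y .
\end{equation}
Suppose that $V$ has a stable summand $B_0$, and let $B_1,\dots,B_s$ be the distinct stable summands of $V'$. Take $k\gg0$ and a general $C\in|kH|$. The bundles $B_i|_C$ are stable by Theorem \ref{MR}. They are pairwise nonisomorphic, because $H^1(B_i^\vee\otimes B_j(-k))=0$, so that maps between them lift to $X$.

Choose $G_0$ on $C$ adapted to $E$ and $E'$. Then $H^*(B_i\otimes G_0)=0$ for all $i$, and Lemma \ref{separ} gives a test sheaf $G$ with $H^1(B_0\otimes G)\ne0$ and $H^*(V'\otimes G)=0$. After passing to direct sums of copies, $G_0$ and $G$ have the same weight and lie in one $T$. A point of $\widetilde T$ over $G$ then lies on the left-hand side of \eqref{cancel} but not on the right. This contradiction shows that $V=V'=0$, and \eqref{cancel} now gives $l_E=l_{E'}$.
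\end{proof}

Let $\Mst\subset\Mpoly\subset M$ be the loci of $\mu$-stable and of $\mu$-polystable framed bundles. For such a bundle $\widehat E=E$, so $\gamma$ is injective on $\Mpoly$.

\begin{thm}\label{embed}
The morphism $\gamma$ is an isomorphism over an open subset of $M^{\mu ss}$ containing $\gamma(\Mst)$. In particular, it embeds $\Mst$, and it maps each component of $M$ that meets $\Mst$ birationally onto its image.
\end{thm}
\begin{proof}
Let $(E,\alpha)$ be a $\mu$-stable framed bundle. As $\gamma$ is proper and schematically dominant, it suffices to show that the fibre through $E$ is one reduced point. If $E'$ lies in this fibre, then $\gr E'\simeq E$ by Theorem \ref{fibres}. So the filtration of $E'$ has one step, and $E'\simeq E$.

By Theorem \ref{HL}, a tangent vector to the fibre is a deformation $\bE$ over $\Bbbk[\epsilon]/(\epsilon^2)$ for which $\Phi_\bE$ is constant. Write its framing as $\alpha\pi+\epsilon\alpha_1$, where $\pi\colon\bE\to E$ is the reduction and $\alpha_1\colon\bE\to\F$ is $\cO_X$-linear. Put $K=\ker\alpha_1$, so that $K\cap\ker\pi\simeq\ker\alpha$. Choose $G$ adapted to $E$ with $h^0(K\otimes G)=n\,d^+(K)$. By Proposition \ref{gener}, the framing identifies $H^0(\bE\otimes G)$ with $U\oplus\epsilon U$, where $U=H^0(E\otimes G)$. Hence $H^0(K\otimes G)\simeq U$ and $d^+(K)=w$.

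By Lemma \ref{rigid}, $\pi\colon K^+\to E$ is invertible outside a finite set. As $\bE$ is locally free over $\cO_X$, the inverse extends to a splitting $\sigma\colon E\to\bE$, and $\alpha_1\sigma=0$ because $\F$ is pure. So the deformation is trivial.
\end{proof}

The closure of $\gamma(\Mst)$ in $M^{\mu ss}$ is the \emph{Uhlenbeck-Donaldson compactification}. To describe its strata, let $\mathcal P(r,\xi,c_2)$ be the set of isomorphism classes of $\mu$-polystable framed sheaves of class $(r,\xi,c_2)$ with $\widehat E=E$. Let $\Mpoly(r,\xi,c_2)^*$ be the subset of $D$-framed bundles.

\begin{corol}\label{strata}
The map $E\mapsto(\widehat E,l_E)$ identifies the closed points of $M^{\mu ss}$ with a subset of $\coprod_{l\ge0}\mathcal P(r,\xi,c_2-l)\times S^lX$. The image of the $\mu$-stable $D$-framed sheaves is
\begin{equation}\label{strat}
\coprod_{l\ge0}\Mpoly(r,\xi,c_2-l)^*\times S^l(X\setminus D).
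\end{equation}
\end{corol}
\begin{proof}
The first assertion follows from Theorems \ref{gamma} and \ref{fibres}. A $D$-framed bundle has no nonzero summand with zero framing, so it is $\mu$-stable if it is $\mu$-polystable. Its subsheaves of finite colength are then $\mu$-stable, hence define points of $M$, and they realize every cycle in $X\setminus D$. Conversely, a $\mu$-stable $D$-framed sheaf arises in this way from its double dual.
\end{proof}

\section{Concluding remarks}\label{remarks}
We compare our statements with those of \cite{BMT}. Nothing in this section is used in the proofs above.

\begin{rema}
The construction in \cite{BMT} takes place on a scheme $R^{\mu ss}\subset\operatorname{Quot}\times\PP$. Here $\operatorname{Quot}$ parametrizes quotients $\mathcal Q$ of $V\otimes\cO_X(-m)$ and $\PP$ parametrizes framings, so that our $\bE$ is $\mathcal Q\otimes\cO_\PP(-1)$. The line bundle used there is $\lambda_{\mathcal Q}(u_1)^{n_1}\otimes\cO_\PP(n_2)$, with $n_2\ne0$ and $u_1=-rh+\chi(c\cdot h)[\cO_x]$. If we represent the point class $[\cO_x]$ by $h^2/H^2$, ours is a positive rational power of
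$$\lambda_{\mathcal Q}\bigl(u_1-\delta_1[\cO_x]\bigr)\otimes\cO_\PP(r\delta_1).$$
A correction is necessary. Let $X=\PP^2$, let $D$ be a line, $\F=\cO_D$ and $\delta_1<1$. The ideals of colength two at a point $y\notin D$ form a curve $\PP^1\subset M$, which must be contracted according to \cite[Thm.~4.7]{BMT}. On this curve $\lambda(u_1)$ is trivial, whereas the $\operatorname{SL}(V)$-linearized bundle $\cO_\PP(\dim V)=\lambda_\bE(\cO_X(m))^{-1}$ has degree one.
\end{rema}

\begin{rema}
The scheme $R^{\mu ss}$ is the closure of its semistable locus, so Theorem \ref{gamma} gives a morphism $R^{\mu ss}\to M^{\mu ss}$. The proof of that theorem also applies to the ring of all invariant sections of powers of $\LL$ on $R^{\mu ss}$, which is the analogue of the ring in \cite[Def.~4.5]{BMT}. It yields a projective scheme finite over $M^{\mu ss}$, and we do not claim that the two coincide. We use $W/J$ because the families in the ``if'' part of Theorem \ref{fibres}, like those in \cite{BMT}, are not known to stay in $R^{\mu ss}$. Our definition also does not involve the integer $m$.
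\end{rema}

\begin{rema}
The hypothesis $\delta_1<r\deg D$ of \cite[Thm.~4.7]{BMT} does not exclude torsion from $\gr E$. For $\cO\oplus\cO(-1)$ on $\PP^2$, framed along a line with $\delta_1=1$, one finds $P=\cO_D$. This is why we use $\widehat P$ in place of $P^\dd$.
\end{rema}

\begin{rema}
In \cite[Thm.~4.6]{BMT}, $\gamma$ is said to be birational on every component containing a framed bundle. The following example shows that this contradicts \cite[Thm.~4.7]{BMT} unless the bundle is required to be $\mu$-stable. Let $D\subset\PP^2$ be a smooth quintic, $\F=\cO_D\oplus\cO_D(-4)$, $c=(2,-4H,2)$ and $\delta=4m+1$. For each $Z\subset\PP^2\setminus D$ of length two, the locally free extensions
$$0\to\cO\to E\to I_Z(-4)\to0$$
form a one-parameter family of nonisomorphic bundles. They split on $D$, since $H^1(\cO_D(4))=0$. A splitting makes $E$ a stable $D$-framed bundle with $\gr E=(\cO\to\cO_D)\oplus I_Z(-4)$. So each of these bundles lies in an infinite fibre of $\gamma$.

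They form an open subset of $M$, because every semistable $D$-framed bundle of class $c$ is of this kind. Indeed, by Bogomolov's inequality such a bundle has a saturated subsheaf $\cO(-i)$ with $i\le1$. The value $i=1$ would give $c_2\ge3$, and $i<0$ violates \eqref{ss}, so $i=0$. Finally, a nonzero section of $\F$ vanishes nowhere on $D$.

The same example shows that the image of all $D$-framed sheaves can be larger than \eqref{strat}, contrary to \cite[Cor.~4.10]{BMT}. If instead we take $D$ through a point of $Z$ and $\F=E|_D$, the cycle $l_E$ even meets $D$. Theorem \ref{fibres} accounts for all these additional points. They do not occur when every $D$-framed sheaf of class $c$ is $\mu$-stable, and then \eqref{strat} is exactly the stratification of \cite{BMT}.
\end{rema}

\end{document}
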